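\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\mathrm{dist}}
\begin{document}
\title{Comment on ``Growth Laws for Phase Ordering'':\\
Bounds Without the Scaling Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The growth exponent $1/2$ of non-conserved and globally conserved scalar phase
ordering is a rigorous upper limit, and no scaling hypothesis is needed to
establish it. Let $1/L(t)$ be the density of domain walls a time $t$ after a
quench. With short-range interactions, every homogeneous ergodic quench, as
defined below, obeys
\begin{equation}
\label{EQ:MAIN}
  \int^\infty \frac{dt}{t^{1/2}L(t)}=\infty ,
\end{equation}
and in dimension $d\ge2$ this condition is optimal. We also bound $L(t)$ for
conservation laws of any order, with or without long-range attraction. In every
case the exponent is the one predicted by Bray and Rutenberg \cite{Bray94}.

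Rutenberg \cite{Rutenberg95}, answering Goryachev \cite{Goryachev94},
distinguished local conservation from a global constraint by their growth laws,
$t^{1/3}$ and $t^{1/2}$. The derivation of these laws in \cite{Bray94} assumes
dynamic scaling. Kohn and Otto \cite{Kohn02} proved a time-averaged form of
$L\le Ct^{1/3}$ without that assumption, but their method relies on a
conservation law to supply a length. For a global constraint, $t^{1/2}$ bounds
have been proved in mean-field models \cite{Dai05}, for collections of convex
plane curves \cite{Dai10}, and for sharp interfaces under a hypothesis on domain
collisions \cite{Mugnai13}. For non-conserved dynamics with random initial data,
the formation and initial motion of the walls are understood \cite{Hairer23}. We
know of no earlier unconditional bound with exponent $1/2$ for either equation.

We use the dynamics of Onuki \cite{Onuki85},
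\begin{equation}
\label{EQ:DYN}
  \partial_t\psi_{\bf k}=-|{\bf k}|^\sigma\,\delta F/\delta\psi_{-{\bf k}} .
\end{equation}
Here $\sigma=2$ is local conservation and $\sigma=0$ is no conservation. The
global constraint, $\sigma=0^+$, differs from $\sigma=0$ only in freezing the
mode ${\bf k}=0$. In suitable units the free energy per unit volume is
\begin{equation}
\label{EQ:ENERGY}
  E=\rho+\frac J2\int|{\bf k}|^sS_\psi(d{\bf k}),\qquad
  \rho=\langle e\rangle,\qquad
  e=\tfrac12|\nabla\psi|^2+\tfrac12(1-\psi^2)^2 ,
\end{equation}
with $J\ge0$ and $0<s<2$. The brackets denote an ensemble average, and $S_u$ is
the spectral measure (structure factor) of a field $u$, of total weight
$\|u\|^2=\langle u^2\rangle$. We define $L=1/\rho$.

By a {\em quench} we mean a translation-invariant ergodic random initial field
with finite $E$ and mean $m\in(-1,1)$. For $\sigma=0$ we also require its law to
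be invariant under $\psi\to-\psi$. Thus $\langle\psi\rangle=m$ at all times, and
we put $q=1-m^2$. A periodic box, shifted at random, is a special case.

Equation (\ref{EQ:DYN}) is the gradient flow of $E$ for $u=\psi-\psi(0)$ in the
Hilbert norm $\|u\|_\sigma^2=\int|{\bf k}|^{-\sigma}S_u(d{\bf k})$, with
$\langle u\rangle=0$ unless $\sigma=0$. In this norm $E$ is lower
semicontinuous. It becomes convex on adding a multiple of $\|u\|_\sigma^2$,
because $k^2-2$ is bounded below by a negative multiple of $k^{-\sigma}$. Such a
flow has a unique global solution \cite{Brezis73}, along which $u$ and $E$ are
locally absolutely continuous and
\begin{equation}
\label{EQ:DISS}
  -dE/dt=D\equiv\|\partial_t\psi\|_\sigma^2 .
\end{equation}
The solution is a function of the initial field, so it remains ergodic.

To state the results, define for $\ell\ge2$
\begin{equation}
\label{EQ:LG}
 \Lambda(\ell)=\begin{cases}1,&\sigma<1,\\ \ln\ell,&\sigma=1,\\
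   \ell^{\sigma-1},&\sigma>1,\end{cases}
 \qquad
 g(\ell)=\begin{cases}\ell^{-s},&s<1,\\ \ell^{-1}\ln\ell,&s=1,\\
   \ell^{-1},&s>1,\end{cases}
\end{equation}
where $J=0$ counts as $s>1$. Write
$\Theta(\ell)=\ell\Lambda(\ell)/g(\ell)=\ell^z(\ln\ell)^b$, so that
$z=\max(\sigma,1)+\min(s,1)$ and $b\in\{-1,0,1\}$. The scalar growth laws of
\cite{Bray94} are $L\sim L_*$, with
\begin{equation}
  L_*(t)=[\,t/(\ln t)^b\,]^{1/z}.
\end{equation}
Let $P_r$ project onto the modes $|{\bf k}|\le1/r$. Then
$M(r,t)=\|P_r\psi(t)-m\|$ measures the order present beyond the scale $r$, and
ergodicity gives $M(r,t)\to0$ as $r\to\infty$. Unless stated otherwise,
constants $c,C>0$ depend only on $d,\sigma,s,J,m$, while the meaning of ``large
$t$'' may depend on the quench. We write $\asymp$ for bounds in both directions.
We prove four statements.

(I) {\em Let $\sigma<1$, including $0$ and $0^+$, and let $\ell(t)\ge2$ be
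nondecreasing. If a quench has $L(t)\ge\ell(t)$ for all large $t$, then
$\int^\infty[t\,\Theta(\ell(t))]^{-1/2}dt=\infty$.} For $J=0$, $L$ is itself
nondecreasing, and (\ref{EQ:MAIN}) follows.

(II) {\em Conversely, let $\sigma=0$ or $0^+$, $J=0$ and $d\ge2$. If $\ell(t)$
is nondecreasing, grows at most as a power of $t$, and has
$\int^\infty dt/[t^{1/2}\ell(t)]=\infty$, then some quench has $L(t)\ge\ell(t)$
for all large $t$. For each $0\le\alpha\le1$, some quench has
$L(t)\asymp t^{1/2}(\ln t)^\alpha$.} By (I), no $\alpha>1$ is possible.

(III) {\em Let $\sigma>0$ and $\kappa=\sigma/(2z)$. For every quench and all
large $T$, the interval $[T^\kappa,T]$ contains a time at which}
\begin{equation}
\label{EQ:WINDOW}
  L(t)\le C\lambda(t)^{2/z}L_*(t),\qquad
  \lambda(t)=\begin{cases}\ln t,&\sigma<1,\\ \ln\ln t,&\sigma=1,\\
     1,&\sigma>1.\end{cases}
\end{equation}
{\em This also holds, with $\kappa=1/4$, for $\sigma=0$ or $0^+$ and $J=0$, if
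the initial field is bounded and has a finite range of dependence.}

(IV) {\em For any $\sigma$, suppose that $M(KL(t),t)\le\sqrt q/2$ for some
$K\ge1$ and all large $t$. Then $L(t)\le C_KL_*(t)$ at all large times.} The
hypothesis says that there is little order far beyond the wall spacing. It holds
whenever the equal-time structure factor scales with the length $L$.

For $\sigma>1$, (III) is essentially the Kohn--Otto argument, and we claim no
improvement on their $t^{1/3}$ bound. The direct extension of that argument to
$J=0$ and $0<\sigma<1$ gives the exponent $1/(1+\sigma)$, which (III) lowers to
$1/2$. At $\sigma=1$ it gives $t^{1/2}$, which (III) lowers to
$(t/\ln t)^{1/2}\ln\ln t$.

All four proofs use a one-sided form of Porod's law. At least half of any
interval $[u_1,u_2]$ is farther than $(u_2-u_1)/8$ from $\pm1$, so
$\int_{u_1}^{u_2}|1-u^2|\,du\ge(u_2-u_1)^2/16$. Since
$|1-\psi^2||\nabla\psi|\le e$ \cite{Modica77}, integration along a segment gives
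the first of
\begin{equation}
\label{EQ:POROD}
  \langle|\psi({\bf x}+{\bf y})-\psi({\bf x})|^2\rangle\le16|{\bf y}|\rho,
  \qquad \|\psi-P_r\psi\|^2\le Cr\rho .
\end{equation}
The second follows on averaging over a Gaussian ${\bf y}$ of width $r$, which
turns the left side of the first into $2\int(1-e^{-r^2k^2/2})S_\psi(d{\bf k})$.

A hierarchy of droplets provides the initial conditions for (II). It is a
lattice version of the dead-leaves model \cite{Matheron75}; related multiscale
data keep one-dimensional solutions from converging \cite{Eckmann98}. Fix an odd
integer $B\ge4000d(d+1)$, and then a large $R_0$ depending only on $d$. Tile
space by nested cubic cells of side $R_j=R_0B^j$, $j\ge0$, with the origin
uniformly placed in its cell at each level $j$. Mark each cell of level $j\ge1$
with probability $p_j$, where $\sum p_j=\infty$. Call the central subcell of a
marked cell a droplet of level $j$, and give it a sign by a fair coin. All these
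choices are independent. Almost surely each point lies in infinitely many
droplets. Let $\chi_j({\bf x})$ be the sign of the smallest droplet of level
greater than $j$ that contains ${\bf x}$, and let $\Gamma_j$ be the union of the
boundaries of all droplets of level greater than $j$. Then $\Gamma_j$ lies on
the faces of the level-$j$ cells, and $\chi_j$ is locally constant off
$\Gamma_j$. We take $\psi(0)$ to be $\chi_0$ smoothed over a unit distance.

This field is ergodic. Translations act densely, and hence ergodically, on the
compact group of positions of the tilings. Given that position, a bounded
function of it and of finitely many marks and signs is independent of its
distant translates. Its volume average is therefore constant, and such functions
are dense in mean square. The field is also sign-symmetric, so the Lagrange
multiplier of the global constraint vanishes. For both $\sigma=0$ and $0^+$ we
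thus have
\begin{equation}
\label{EQ:AC}
  \partial_t\psi=\nabla^2\psi+N(\psi),\qquad N(\psi)=2\psi(1-\psi^2),
\end{equation}
with $|\psi|\le1$ and $e\le C$ at all times.

We follow the droplets with barriers of the Fife--McLeod type \cite{Fife77}. For
$|u|\le1$ and $0\le\eta\le1/3$, expansion gives
$N(u)-N(u-\eta)\le6\eta(1-u^2)-2\eta$. Hence $\tanh v-\eta(t)$ is a subsolution
of (\ref{EQ:AC}) if $\dot\eta\ge-2\eta$ and
\begin{equation}
\label{EQ:SUB}
  \partial_tv+6\eta\le\nabla^2v+2(1-|\nabla v|^2)\tanh v .
\end{equation}
Put $a_j=R_j/40$, $\delta_j=\exp[-R_j/(1000(d+1))]$, $t_0=0$,
$t_j=t_{j-1}+a_j^2/(d+1)$, and
$\eta_j(t)=\delta_{j-1}e^{-2(t-t_{j-1})}+2e^{-2a_j}$. We claim that for $j\ge1$
\begin{align}
\label{EQ:H1}
 |\psi-\chi_{j-1}|&\le\eta_j(t)
  &&\text{if } \dist({\bf x},\Gamma_{j-1})\ge5a_j,\quad t_{j-1}\le t\le t_j,\\
\label{EQ:H2}
 |\psi-\chi_j|&\le\delta_j
  &&\text{if } \dist({\bf x},\Gamma_j)\ge5a_j,\quad t_j-1\le t\le t_j .
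\end{align}
The induction starts from (\ref{EQ:H2}) at $j=0$, $t=0$. In step $j$, measure
time from $t_{j-1}$ and write $a=a_j$, $\delta=\delta_{j-1}$ and
$r_0=dR_{j-1}$. Our choices of $B$ and $R_0$ give $r_0\le a/[100(d+1)]$ and
$2e^{-2r_0}\le\delta\le1/(144a)$. In particular $\eta_j\le2\delta$.

For (\ref{EQ:H1}), put the point in question at the origin, with
$\chi_{j-1}=1$ there; the other sign is symmetric. By induction
$\psi\ge1-\delta$ initially on $|{\bf x}|\le4a$. Take $\eta=\delta e^{-2t}$ and
\[
  v=3a-f(|{\bf x}|)-(d+1)t/a,
\]
where $f(r)=(r^2+a^2)/(2a)$ for $r\le a$ and $f(r)=r$ beyond. Then
$\nabla^2v\ge-d/a$ and $6\eta\le1/a$. The last term of (\ref{EQ:SUB}) is
nonnegative for $|{\bf x}|\le a$, where $v\ge a$ throughout the step, and it
vanishes elsewhere. So (\ref{EQ:SUB}) holds. Initially the barrier is at most
$1-\delta$ everywhere, and at most $-1$ for $|{\bf x}|>4a$. Comparison gives
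$\psi(0,t)\ge\tanh a-\delta e^{-2t}$, which implies (\ref{EQ:H1}).

For (\ref{EQ:H2}), consider the ball $|{\bf x}|\le6a$ about the center of a
level-$j$ droplet, in a cell where $\chi_j=1$. On its surface $\psi\ge1-\eta_j$
by (\ref{EQ:H1}), and initially $\psi\ge1-\delta$ for $r_0\le|{\bf x}|\le6a$.
Take $\eta=\eta_j$ and
\[
  v=|{\bf x}|-2r_0+t/(12a).
\]
Now $|\nabla v|=1$ and $\partial_tv+6\eta\le1/(6a)\le(d-1)/|{\bf x}|$, so
(\ref{EQ:SUB}) holds in the ball; the convex tip of $v$ is harmless for a
subsolution. Initially the barrier is at most $-1$ for $|{\bf x}|\le r_0$, so
comparison applies. During the last unit of time in the step,
$v\ge a/[48(d+1)]$. Then $1-\psi\le2e^{-a/[24(d+1)]}+\eta_j\le\delta_j$ in the
ball, because $R_0$ is large. Outside these balls (\ref{EQ:H2}) follows directly
from (\ref{EQ:H1}). This completes the induction.

It remains to estimate the energy at time $t_n$. Let
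$\gamma_n=\sum_{i>n}p_i/R_i$. For $1\le j\le n$, let $\zeta_j$ equal $1$ within
$6a_j$ of $\Gamma_n$, vanish beyond $7a_j$, and be linear in the distance
between. Its support has volume fraction at most $Ca_j\gamma_n$. Droplets of
levels $j,\dots,n$ are at least $19a_j$ from $\Gamma_n$. On the support of
$\zeta_j$, the distances to $\Gamma_{j-1}$ and $\Gamma_n$ therefore agree. The
local balance
$\partial_te=-(\partial_t\psi)^2+\nabla\cdot(\partial_t\psi\nabla\psi)$ (see
\cite{Gallay12}) gives
\begin{equation}
\label{EQ:LOCAL}
  \frac d{dt}\langle\zeta_j^2e\rangle\le
  \langle|\nabla\zeta_j|^2|\nabla\psi|^2\rangle .
\end{equation}
By the interior gradient estimate for the heat equation, $e\le C\delta^2$ at a
point if $|\psi\mp1|\le\delta$ within unit distance of it over the preceding
unit of time. For $j\ge2$, (\ref{EQ:H1}) and (\ref{EQ:H2}) thus give
$e\le C\delta_{j-1}^2$ on the support of $\nabla\zeta_j$ throughout
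$[t_{j-1},t_j]$. They give the same bound at time $t_{j-1}$ wherever
$\zeta_j>\zeta_{j-1}$. Integrating (\ref{EQ:LOCAL}), we find
\[
 \langle\zeta_j^2e(t_j)\rangle\le\langle\zeta_{j-1}^2e(t_{j-1})\rangle
   +Ca_j\delta_{j-1}^2\gamma_n .
\]
The series $\sum a_j\delta_{j-1}^2$ converges, and
$\langle\zeta_1^2e\rangle\le C\gamma_n$. Also $e(t_n)\le C\delta_n^2$ where
$\zeta_n<1$. This proves the upper bound in
\begin{equation}
\label{EQ:TWO}
  c\,p_{n+1}/R_n\le E(t_n)\le C_0(\gamma_n+\delta_n^2),
\end{equation}
whose constants do not depend on the $p_j$. For the lower bound, a point lies
more than $5a_n$ inside a droplet of level $n+1$ with probability
$(3/4)^dB^{-d}p_{n+1}$. With conditional probability $1/2$, $\chi_n$ has the
opposite sign in the next cell along a given axis. Now apply (\ref{EQ:H2}), and
(\ref{EQ:POROD}) with $|{\bf y}|=R_n$.

Since $t_n\asymp R_n^2$ and $E$ decreases, the choice $p_j=j^{-\alpha}$ in
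(\ref{EQ:TWO}) gives $L\asymp t^{1/2}(\ln t)^\alpha$. For a general $\ell$ we
may assume $\ell\to\infty$. Put $\epsilon_n=1/\ell(t_{n+1})$ and
\[
  p_j=\min\{1,\;R_j(\epsilon_{j-1}-\epsilon_j)/(2C_0)\}.
\]
Divergence of the integral in (II) implies $\sum R_n\epsilon_n=\infty$.
Summation by parts gives
$\sum R_n\epsilon_n\le\sum R_j(\epsilon_{j-1}-\epsilon_j)$, so
$\sum p_j=\infty$ as required. Finally $C_0\gamma_n\le\epsilon_n/2$, and
$C_0\delta_n^2\le\epsilon_n/2$ for large $n$ because $\ell$ grows at most as a
power. Hence $E(t)\le\epsilon_n\le1/\ell(t)$ on $[t_n,t_{n+1}]$, which proves
(II).

The upper bounds on $L$, for the whole class (\ref{EQ:DYN}), rest on two facts.
The first is that coarsening must change the field by a fixed amount. From
(\ref{EQ:POROD}) and $\langle\psi^2\rangle\ge1-\sqrt{2\rho}$ we have
$M(r,t)^2\ge q-\sqrt{2\rho}-Cr\rho$. So there is a $C_1\ge2$ such that
$M(r,t)\ge3\sqrt q/4$ whenever $r\ge1$ and $L(t)\ge C_1r$. Consequently, for
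$r\ge1$,
\begin{equation}
\label{EQ:CHANGE}
  M(r,t_1)\le\sqrt q/2\ \text{ and }\ L(t_2)\ge C_1r
  \quad\Longrightarrow\quad \|\psi(t_2)-\psi(t_1)\|^2\ge q/16 .
\end{equation}
From here on, $t_1$ and $t_2$ denote arbitrary times. The use of ergodicity to
forbid a frozen final state is familiar from zero-temperature Ising dynamics
\cite{Nanda00}.

The second fact is that such a change can occur only through the walls. For
$t_1\le t_2$ and any $R\ge2$,
\begin{equation}
\label{EQ:KEY}
  \|\psi(t_2)-\psi(t_1)\|^2\le CR\,[\rho(t_1)+\rho(t_2)]
   +C\Lambda(R)^{-1/2}\int_{t_1}^{t_2}\sqrt{\rho D}\,dt .
\end{equation}
For $\sigma=0$ this is a version of an estimate of Bronsard and Kohn
\cite{Bronsard91}. To reach $\sigma>0$ we filter the field, threshold it, and
average over the filter scale. Choose a smooth $\Phi$ with $|\Phi|\le1$ and
$\Phi(u)=\mathrm{sgn}\,u$ for $|u|\ge1/2$. Both $|\Phi(u)-u|$ and $|\Phi'(u)|$
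are at most $C\,\dist(u,\{\pm1\})$, and $\dist(u,\{\pm1\})\le|1-u^2|$. By
(\ref{EQ:POROD}), for $r\ge1$,
\begin{equation}
\label{EQ:PHI}
  \|\Phi(P_r\psi)-\psi\|^2+\|\Phi'(P_r\psi)\|^2\le Cr\rho .
\end{equation}
Define
\[
  w=Z^{-1}\sum_r r^{\sigma-1}\Phi(P_r\psi),\qquad
  Z=\sum_r r^{\sigma-1}\asymp\Lambda(R),
\]
where the sums run over $r=1,2,4,\ldots\le R$ if $\sigma\ge1$, and contain only
$r=1$ if $\sigma<1$. In both cases the terms with $r\le1/k$ satisfy
$\sum r^\sigma\le Ck^{-\sigma}$, so
$\sum_r r^\sigma\|P_r\partial_t\psi\|^2\le CD$. The chain rule, (\ref{EQ:PHI})
and two uses of the Cauchy--Schwarz inequality give
\[
  \langle|\partial_tw|\rangle\le\frac{C\sqrt\rho}{Z}
   \sum_r r^{(\sigma-1)/2}\,r^{\sigma/2}\|P_r\partial_t\psi\|
   \le C\sqrt{\rho D/Z}.
\]
Since $|w|\le1$, we have
$\|w(t_2)-w(t_1)\|^2\le2\int_{t_1}^{t_2}\langle|\partial_tw|\rangle dt$. Also
$\|w-\psi\|^2\le CR\rho$ by (\ref{EQ:PHI}). The triangle inequality now yields
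(\ref{EQ:KEY}).

Suppose that $\rho\le1/\ell$ on $[t_1,t_2]$, and let
$X=\ell\,\|\psi(t_2)-\psi(t_1)\|^2$, which measures how far the walls have
moved. If $X$ exceeds a constant, take $R$ in (\ref{EQ:KEY}) to be a small
multiple of $X$. With (\ref{EQ:DISS}) this gives
\begin{equation}
\label{EQ:SPEED}
  (t_2-t_1)\,[E(t_1)-E(t_2)]\ge c\,X^2\Lambda(X)/\ell .
\end{equation}
This is the dissipation estimate of \cite{Bray94}, now as an inequality valid
for every solution. It also applies to the spheres considered in
\cite{Rutenberg95}. For $J=0$, a sphere of large radius $R$ has $X\asymp R$ in a
box of any size, and so needs a time of at least $cR^2\Lambda(R)$ to disappear.

The growth bounds need two further properties. The function $\rho(t)$ is
continuous, and for $\ell\ge2$
\begin{equation}
\label{EQ:EG}
  \rho\le1/\ell\quad\Longrightarrow\quad E\le Cg(\ell).
\end{equation}
Both are immediate for $J=0$, and we check them for $J>0$ at the end. If
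$L(t)\ge\ell$ and $t\le t'\le2t$, then (\ref{EQ:DISS}) and (\ref{EQ:EG}) give
\begin{equation}
\label{EQ:DYAD}
  \int_t^{t'}\sqrt D\le\sqrt{tE(t)}\le
  C\,[\,t\,\ell\Lambda(\ell)/\Theta(\ell)\,]^{1/2}.
\end{equation}

To prove (I), suppose that the integral converges, so that $\rho\to0$. By
(\ref{EQ:DYAD}), the interval $[2^j,2^{j+1}]$ contributes at most
$C[2^j/\Theta(\ell(2^j))]^{1/2}$ to $\int\sqrt{\rho D}\,dt$ for large $j$. These
terms are summable, since $\Theta(\ell(t))$ is nondecreasing. Then
(\ref{EQ:KEY}) with $R=2$ shows that $\psi(t)$ converges in mean square. But for
each $t_1$ some $r\ge1$ has $M(r,t_1)\le\sqrt q/2$, and (\ref{EQ:CHANGE}) then
applies for all large $t_2$. This is a contradiction.

To prove (III), write $\lambda=\lambda(T)$ and suppose that throughout
$[T^\kappa,T]$
\[
  L(t)\ge\ell(t)\equiv[A\lambda^2t/(\ln T)^b]^{1/z}.
\]
On this interval $\ln t\asymp\ln T$ and $\lambda(t)\asymp\lambda$, so it is
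enough to reach a contradiction for a large constant $A$ and all large $T$. Once
$T$ is large, $\Theta(\ell(t))\asymp A\lambda^2t$ with constants independent of
$A$. Put $r=\ell(T)/C_1$, and choose $t_1=T^\kappa$ for $\sigma<1$,
$t_1=T/(\ln T)^4$ for $\sigma=1$, and $t_1=T$ for $\sigma>1$. We first show that
$M(r,t_1)\le\sqrt q/2$.

For $\sigma>0$, we have $\|P_r\partial_t\psi\|\le r^{-\sigma/2}\sqrt D$, whence
\[
  M(r,t_1)\le M(r,0)+r^{-\sigma/2}\sqrt{T^\kappa E(0)}
   +r^{-\sigma/2}\int_{T^\kappa}^{t_1}\sqrt D\,dt .
\]
The first two terms vanish as $T\to\infty$, since $r^\sigma=T^{2\kappa+o(1)}$.
The third is absent for $\sigma<1$. For $\sigma\ge1$, summing (\ref{EQ:DYAD})
over doubling times gives a geometric series, and bounds the third term by
$C[\ell(t_1)\Lambda(\ell(t_1))/(A\,\ell(T)^\sigma)]^{1/2}$. For $\sigma>1$ this
is $CA^{-1/2}$, which is as small as we wish. For $\sigma=1$ it tends to zero,
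since $z\le2$ implies $\ell(t_1)\le\ell(T)/(\ln T)^2$.

For $\sigma=0$ or $0^+$ we use the finite range of dependence instead; constants
in this paragraph depend on the initial law. The field obeys (\ref{EQ:AC}) with
an added bounded nonrandom term $h(t)$. Since $N'\le2$, two solutions with the
same $h$ satisfy
$|\psi-\tilde\psi|\le e^{2t}e^{t\nabla^2}|\psi(0)-\tilde\psi(0)|$. Setting the
initial data to zero beyond a distance $5t$ from ${\bf x}$ thus changes
$\psi({\bf x},t)$ by at most $Ce^{-t}$. For large $t$, the covariance of $\psi$
is therefore at most $Ce^{-t}$ at separations above $11t$. Its average over a
Gaussian separation of width $r$ is at least $e^{-1/2}M(r,t)^2$, so
$M(r,t)^2\le C[e^{-t}+(t/r)^d]$. This tends to zero for $t=t_1=T^{1/4}$, since
$r\ge cT^{1/2}$.

In all cases (\ref{EQ:CHANGE}) now gives $\|\psi(T)-\psi(t_1)\|^2\ge q/16$. For
$\sigma>1$ this is impossible, as $t_1=T$. For $\sigma\le1$, apply
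(\ref{EQ:KEY}) with $R=\ell(t_1)^{1/2}$. Its first term tends to zero, and
$\Lambda(R)\asymp\Lambda(\ell(t))$ on $[t_1,T]$. By (\ref{EQ:DYAD}), each
doubling of time contributes at most $C/(\lambda\sqrt A)$ to its second term,
and there are at most $C\lambda$ doublings. Hence $q/16\le o(1)+CA^{-1/2}$,
which is false for large $A$. This proves (III).

To prove (IV), let its hypothesis hold from time $t_*$ on. Given $t>t_*$, put
$\ell=L(t)/(C_1K)$. We may assume that $\ell$ exceeds both $L(t_*)$ and a large
constant, since otherwise $L(t)$ is bounded. By continuity there is a last time
$t_1\in(t_*,t)$ with $L(t_1)=\ell$, and $\rho\le1/\ell$ on $[t_1,t]$. From
(\ref{EQ:CHANGE}) with $r=K\ell$ we get $X\ge q\ell/16$. Then (\ref{EQ:SPEED})
and (\ref{EQ:EG}) give $t\ge c\,\Theta(\ell)$, and so $L(t)\le C_KL_*(t)$.

Long-range interactions enter these arguments only through the two properties
that we postponed. If $\rho\le1/\ell\le1/2$, then $\langle\psi^2\rangle\le2$. By
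(\ref{EQ:POROD}), the spectral weight at $|{\bf k}|>u$ is then at most
$C\min\{1,1/(u\ell)\}$. Therefore
\[
  \int|{\bf k}|^sS_\psi(d{\bf k})\le2\rho
  +C\int_0^1u^{s-1}\min\{1,1/(u\ell)\}\,du\le Cg(\ell),
\]
which is (\ref{EQ:EG}). Each $P_r\psi$ is continuous in time, and the modes
$|{\bf k}|>1/r$ contribute at most $2r^{2-s}E(0)$ to the integral on the left.
Letting $r\to0$ shows that the long-range energy is continuous. Since $E$ is
continuous, so is $\rho$.

The difference between local and global conservation therefore does not depend
on dynamic scaling. The droplet hierarchy with $\alpha=0$ has $L\asymp t^{1/2}$
under a global constraint, while under local conservation the same initial state
has $L\le Ct^{1/3}$ at arbitrarily late times. The general bounds must be
one-sided, because stationary stripes do not coarsen. Nor can (\ref{EQ:MAIN}) be
replaced by a bound at all times: a step function $\ell$ in (II) makes $L$ exceed
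any given power of $t$ along a sequence of times. Our droplet states are
correlated over long distances, however, and we have not determined whether the
factor $\lambda$ in (\ref{EQ:WINDOW}) can be removed for short-range initial
data. We have also not shown that the bounds are attained when $\sigma>0$ or
$J>0$.

\end{document}
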